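\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coral}{Corollary}
\def\by{\bar y}
\def\pd#1#2{\frac{\partial #1}{\partial #2}}

\title{\bf All generalized symmetries and conservation laws of the Garifullin--Yamilov series of discrete equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garifullin and Yamilov introduced a series of autonomous discrete equations on the square lattice. They conjectured that its $N$th equation has autonomous generalized symmetries of the orders $N,2N,3N,\dots$ in both directions and none of a lower order. We prove this for every $N$, together with their conjectures on conservation laws and $L-A$ pairs.

We obtain much more than the orders. For the discrete dressing chain with an arbitrary coefficient, which contains the series, we find all local symmetries and all local conservation laws. They may have any order, depend explicitly on both discrete variables and mix the two directions. The symmetry algebra of the $N$th equation is spanned by $N+1$ commuting hierarchies and two additional symmetries. The symmetries of order $N$ are written explicitly in terms of continuants.
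\end{abstract}

\section{Introduction}

The discrete dressing chain
\begin{equation}\label{ddc}
\alpha_n(u_{n,m+1}+1)(u_{n,m}-1)=\alpha_{n+1}(u_{n+1,m+1}-1)(u_{n+1,m}+1),\quad\alpha_n\ne0,
\end{equation}
was introduced in \cite{ly09}. Its case with constant $\alpha_n$ goes back to \cite{ht95,nc95}. The choice $\alpha_n=\beta^n$ makes it autonomous:
\begin{equation}\label{aut}
(u_{n,m+1}+1)(u_{n,m}-1)=\beta(u_{n+1,m+1}-1)(u_{n+1,m}+1).
\end{equation}
Garifullin and Yamilov \cite{gy19} studied the series in which $\beta$ is a primitive $N$th root of unity. For every $N$ they constructed autonomous symmetries and conservation laws of the orders $\kappa N$, $\kappa\geq1$, in the $m$-direction. Their results on the $n$-direction and on minimal orders cover $N\le3$. For general $N$ they conjectured the following.
\begin{itemize}
\item[(H1)] There are autonomous symmetries of all orders $\kappa N$ in both directions, and $N$ is the least order of an autonomous symmetry in either direction. This is the main hypothesis of \cite{gy19}.
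\item[(H2)] There are autonomous conservation laws of all orders $\kappa N$ in both directions.
\item[(H3)] The compatibility condition of their autonomous $L-A$ pair is equivalent to \eqref{aut}. They checked this for $N\le4$.
\end{itemize}
We know of no published proof of these statements. The sequel \cite{gy20} also works with $N\le3$ in the $n$-direction. The earlier paper \cite{ghy15} gives a scheme for constructing symmetries and conservation laws of \eqref{ddc} with periodic $\alpha_n$, and classifies nondegenerate symmetries of orders 1 and 2 in the $n$-direction.

Here we determine all local symmetries and conservation laws of \eqref{ddc} for an arbitrary sequence $\alpha_n$ (Theorems \ref{thS} and \ref{thC}). Statements (H1) and (H2) follow in a sharp form. The autonomous symmetries have a basis with exactly one element of each order $\kappa N$ in each direction, and the same holds for conservation laws, apart from one law of order zero. If $\beta$ is not a root of unity, then \eqref{aut} has no autonomous symmetry at all.

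Several tools are borrowed. Generating a hierarchy from a resolvent goes back to \cite{gd75}. Our series $X$ is a lift of the negative flow of the Volterra lattice \cite{a24}; see also \cite{r10} for generating functions in the case of quad equations. Expansion at points where a Lax matrix degenerates is the idea of \cite{hy13,ghy15}. The study of a symmetry through its highest derivatives is standard \cite{ly09,ggh11}. Characteristics of discrete conservation laws are treated in \cite{gh13}, and operators relating cosymmetries and symmetries in \cite{mwx11}. The main new point is the proof of completeness in all orders.

Section \ref{s2} deals with equation \eqref{ddc}. Symmetries are constructed in Section \ref{sGen}, their completeness is proved in Sections \ref{sN} and \ref{sM}, and conservation laws are described in Section \ref{sC}. In Section \ref{s3} we pass to the series \eqref{aut} and prove (H1)--(H3).

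\section{Discrete dressing chain with an arbitrary coefficient}\label{s2}

Put $y=(1+u)/2$, $\by=1-y$ and $v_{n,m}=\alpha_ny_{n,m}\by_{n,m+1}$. Equation \eqref{ddc} becomes
\begin{equation}\label{E}
v_{n+1,m}=\alpha_ny_{n,m+1}\by_{n,m}.
\end{equation}
We often omit the indices $(n,m)$, and $T_n,T_m$ denote the shifts of indices. A column is a line $n=\mathrm{const}$ and a row is a line $m=\mathrm{const}$. The linearization of \eqref{E} is $\ell_{n,m}Q=0$, where
\begin{gather*}
\ell_{n,m}=\ell^+_{n,m}-\ell^-_{n+1,m},\\
\ell^+_{n,m}Q=\frac{Q_{n,m+1}}{y_{n,m+1}}-\frac{Q_{n,m}}{\by_{n,m}},\qquad
\ell^-_{n,m}Q=\frac{Q_{n,m}}{y_{n,m}}-\frac{Q_{n,m+1}}{\by_{n,m+1}}.
\end{gather*}

\subsection{Local functions}

The solutions of \eqref{E} on a rectangle with $y\ne0,1$ form a smooth irreducible variety. The values of $y$ on one row and one column are coordinates on it. So are the values on an ascending path from the lower left corner to the upper right one.

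Fix any solution with $y\ne0,1$ on the whole lattice. By a function we mean a meromorphic germ at this solution which depends on finitely many variables. A family $f_{n,m}$ of functions or differential forms is \emph{local} if, for some $R$, each $f_{n,m}$ depends only on the $y_{n+i,m+j}$ with $|i|,|j|\le R$. No relation between different members of the family is assumed. We use the same term for families indexed by one row or column. A \emph{generalized symmetry} is a flow $\partial_\tau y_{n,m}=Q_{n,m}$ with local $Q$ and $\ell Q=0$.

Choose an ascending staircase on which $n$ and $m$ both run from $-\infty$ to $+\infty$. Let $x_k$ be the value of $\alpha_ny_{n,m}$ at its point with $n+m=k$. Since \eqref{E} reads
$\alpha_{n+1}y_{n+1,m}=\alpha_ny_{n,m+1}\by_{n,m}/\by_{n+1,m+1}$,
every $y_{n,m}$ is a rational function of the $x_k$, regular at $x=0$, and
\begin{equation}\label{yx}
\alpha_ny_{n,m}=x_{n+m}\,(1+O(x)).
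\end{equation}
This expansion is the source of all our obstructions.

\begin{lemma}\label{L1}
Let $P_k$ be the points of a row or column, with $P_k$ on the line $n+m=k$.
\begin{itemize}
\item[1.] If $f_k$ is a local family and $f_k=f_{k'}$ with $|k-k'|$ sufficiently large, then $f_k$ is a constant. For forms of positive degree, $f_k=0$.
\item[2.] Let $\sigma_k$ be a local family of rational functions, or logarithms of such, regular at $x=0$, and let $\nu$ be a number. Suppose that, up to additive constants,
\[\nu\log y_{P_k}+\sigma_k=B_{k+1}-B_k,\]
where $dB_k$ is local. Then $\nu=0$, and every $x_i$ has zero coefficient in the linear part of $\sum_k\sigma_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Take two distant squares centred on our line. In each of them use as coordinates the values $\tilde x_j$ of $\alpha_ny_{n,m}$ on an ascending path, where $j=n+m$. The two index sets $J^\pm$ are disjoint. For other $j$ put $\tilde x_j=x_j$. By \eqref{yx} the Jacobian matrix of $x\mapsto\tilde x$ at $x=0$ is the identity. Hence the $d\tilde x_j$ are linearly independent, which gives statement 1.

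For statement 2, centre the squares at $P_{i\pm L}$ with large $L$, and let $\rho$ be the sum of the left hand sides over $i-L\le k<i+L$. Then $d\rho$ is spanned by the $d\tilde x_j$ with $j\in J^\pm$, so $\partial\rho/\partial\tilde x_i=0$. This is a rational identity and can be expanded at $x=0$. Its polar part is $\nu/\tilde x_i$, so $\nu=0$. Its constant term is then the coefficient in question.
\end{proof}

\subsection{Construction of generalized symmetries}\label{sGen}

The matrices
\[
L(\alpha,y)=\begin{pmatrix}1&-\mu\alpha y\\ 1/\by&-y/\by\end{pmatrix},\qquad
M(v)=\begin{pmatrix}1&-\mu v\\1&0\end{pmatrix}
\]
satisfy, for arbitrary $y$ and $y'$, the identity
\begin{equation}\label{LM}
L(\alpha,y')\,M\big(\alpha y(1-y')\big)=M\big(\alpha y'(1-y)\big)\,L(\alpha,y).
\end{equation}
This is the $L-A$ pair of \cite{ly09,gy19}, with $\mu=-4\lambda$ in the notation of \cite{gy19}. Put $\varepsilon_n=1-\mu\alpha_n$. The ratio $r$ of the components of the wave function obeys
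\begin{gather}
r_{n,m}(1-r_{n,m+1})=\mu v_{n,m},\label{Rm}\\
(r_{n+1,m}-\by_{n,m})(r_{n,m}-y_{n,m})=\varepsilon_ny_{n,m}\by_{n,m}.\label{Rn}
\end{gather}

Consider formal power series in $x$ whose homogeneous components are polynomials in $\mu$ and finitely many $x_k$. Iteration shows that \eqref{Rm} has a unique solution $r^-=O(x)$ and a unique solution $r^+=1+O(x)$ of this kind. Here $r^-_{n,m}=\mu x_{n+m}+O(x^2)$. By \eqref{LM}, relation \eqref{Rn} carries solutions of \eqref{Rm} in one column to solutions in the adjacent column. It preserves the form $1+O(x)$ when solved for $r_{n+1,m}$, and the form $O(x)$ when solved for $r_{n,m}$. By uniqueness, both $r^\pm$ satisfy \eqref{Rn}.

Put $\Delta=r^+-r^-=1+O(x)$ and $g=r^-/\Delta$. Equations (\ref{Rm},\ref{Rn}) give
\begin{equation}\label{Del}
\Delta_{n,m+1}=\frac{\mu v\Delta}{r^+r^-},\quad
\Delta_{n+1,m}=\frac{-\varepsilon_ny\by\,\Delta}{(r^+-y)(r^--y)},\quad
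g_{n,m-1}=\frac{1-r^+}{\Delta}.
\end{equation}

The equation adjoint to $\ell Q=0$ says that each $Q_{n,m}$ cancels in the formal sum $\sum G_{n+1,m}\ell_{n,m}Q$. It reads
\begin{equation}\label{adj}
y_{n,m}(G_{n+1,m}-G_{n,m-1})=\by_{n,m}(G_{n+1,m-1}-G_{n,m}).
\end{equation}

\begin{lemma}\label{L2}
If $G$ satisfies \eqref{adj}, then
$\mathcal NG=y\by\,(T_n-1)(G_{n,m}+G_{n,m-1})$
satisfies $\ell\,\mathcal NG=0$. The series $g$ satisfies \eqref{adj}, and $\mathcal Ng$ equals
\begin{equation}\label{X}
X_{n,m}(\mu)=y_{n,m}\by_{n,m}\left(\frac1{\Delta_{n+1,m}}-\frac1{\Delta_{n,m}}\right).
\end{equation}
\end{lemma}

\begin{proof}
As $y+\by=1$, the function $Q=\mathcal NG$ is the common value of the two sides of \eqref{adj}. Therefore $\ell^+_{n,m}Q=G_{n+1,m+1}-G_{n+1,m-1}=\ell^-_{n+1,m}Q$. From (\ref{Rn},\ref{Del}) we find
\[
g_{n+1,m}=-\frac{(r^+-y)(r^--y+\varepsilon_ny)}{\varepsilon_ny\Delta},\qquad
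g_{n+1,m-1}=-\frac{(r^+-y-\varepsilon_n\by)(r^--y)}{\varepsilon_n\by\Delta}.
\]
So for $G=g$ both sides of \eqref{adj} are equal to $-[(r^+-y)(r^--y)+\varepsilon_ny\by]/(\varepsilon_n\Delta)$, and this is $X$.
\end{proof}

\paragraph{Expansion at $\mu=0$.} Write $X=\sum_{k\ge1}\mu^kF^{(k)}$. By \eqref{Rm}, the coefficient of $\mu^k$ in $1/\Delta$ is a homogeneous polynomial of degree $k$ in $v_{n,m-k},\dots,v_{n,m+k-1}$. The extreme variables enter it only through the terms $v_{n,m}\cdots v_{n,m+k-1}$ and $v_{n,m-k}\cdots v_{n,m-1}$. In view of \eqref{E}, the symmetry $F^{(k)}$ is $\alpha_n^k$ times a fixed polynomial in $y_{n,m-k},\dots,y_{n,m+k}$, and
\begin{equation}\label{Flead}
\pd{F^{(k)}_{n,m}}{y_{n,m\pm k}}=\pm\alpha_n^k\prod_{i=0}^{k-1}y_{n,m\pm i}\,\by_{n,m\pm i}.
\end{equation}
In particular, $F^{(1)}=\alpha_ny\by(y_{n,m+1}-y_{n,m-1})$ is the modified Volterra equation.

\paragraph{Expansion at $\mu=1/a$.} For a value $a$ of the sequence $\alpha_n$, let $S_a=\{n:\alpha_n=a\}$. Put $\mu=(1-t)/a$ and write $X=\sum_{\kappa\ge1}t^{\kappa-1}X^{(a,\kappa)}$. We have $\varepsilon_n=t$ for $n\in S_a$, while $\varepsilon_n\neq0$ at $t=0$ for other $n$. Relation \eqref{Rn} gives the continued fractions
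\begin{equation}\label{cf}
r^-_{n,m}=y+\frac{\varepsilon_ny\by}{r^-_{n+1,m}-\by},\qquad
r^+_{n+1,m}=\by+\frac{\varepsilon_ny\by}{r^+_{n,m}-y},
\end{equation}
whose denominators are $\mp1+O(x)$. Each passage through $S_a$ contributes one factor $t$, so the chain rule yields the following statement.

\begin{lemma}\label{L3}
Let $l$ be the $\kappa$th element of $S_a$ in the sequence $n,n+1,\dots$ Modulo $t^\kappa$, the series $r^-_{n,m}$ is rational in $y_{n,m},\dots,y_{l,m}$, and $\partial r^-_{n,m}/\partial y_{l,m}=Ct^{\kappa-1}$ with $C\ne0$. The same holds for $r^+_{n,m}$, with the sequence $n-1,n-2,\dots$ and the variables $y_{l,m},\dots,y_{n-1,m}$.
\end{lemma}

We call $a$ \emph{recurrent} if $S_a$ meets every interval of some fixed length. For such $a$, all the $X^{(a,\kappa)}$ are local symmetries in the $n$-direction.

\paragraph{Flows which move the coefficient.} Let $l^+$ and $l^-$ be the next and the previous element of $S_{\alpha_l}$. A sequence of numbers $c_l$ is \emph{admissible} if $l^+$ exists whenever $c_l\ne0$, and $l^+-l$ is bounded for these $l$. Put $\delta_n=c_n-c_{n^-}$, with $c_{n^-}=0$ if $n^-$ does not exist, and define
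\[
\langle f\rangle_n=\sum_{l:\ l<n\le l^+}c_l\,f\big|_{\mu=1/\alpha_l},\qquad
Z[c]=y\by\,(T_n-1)\langle1/\Delta_{n,m}\rangle_n .
\]
By Lemma \ref{L3}, $Z[c]$ is local and depends only on row $m$. Clearly,
\begin{equation}\label{jump}
\langle f\rangle_{n+1}=\langle f\rangle_n+\delta_nf\big|_{\mu=1/\alpha_n}.
\end{equation}
Hence $Z[c]=\langle X\rangle_n+\delta_nU=\langle X\rangle_{n+1}+\delta_nU'$, where $U=y\by/\Delta_{n+1,m}$ and $U'=y\by/\Delta_{n,m}$ are taken at $\mu=1/\alpha_n$. At this point $r^+_{n+1,m}=\by_{n,m}$ and $r^-_{n,m}=y_{n,m}$. The last formula in \eqref{Del} then gives
\[\ell^-_{n,m}U=(g_{n+1,m}+1)-g_{n+1,m}=1,\qquad \ell^+_{n,m}U'=(g_{n,m}+1)-g_{n,m}=1.\]
Since $\ell X=0$, we obtain
\begin{equation}\label{lZ}
\ell_{n,m}Z[c]=\delta_n-\delta_{n+1}.
\end{equation}

Finally, for a sequence of numbers $\eta_m$ put $\eta''_m=\eta_{m+1}-2\eta_m+\eta_{m-1}$ and
\[
Y[\eta]=\tfrac12\alpha_ny\by\,\big(\eta_mu_{n,m+1}+(\eta_m-2\eta_{m-1})u_{n,m-1}\big).
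\]
Expanding, we get
\begin{multline*}
\ell^-_{n,m}Y[\eta]=\eta_{m+1}v_{n,m+1}+(\eta_{m+1}-\eta_m)v_{n,m}+(\eta_m-2\eta_{m-1})v_{n,m-1}\\
-\alpha_n(\eta''_m\,y_{n,m}+\eta_m-\eta_{m-1}).
\end{multline*}
The formula for $\ell^+_{n,m}Y[\eta]$ is the same with $v_{n+1,j}$, $\by$ in place of $v_{n,j}$, $y$. Thus
\begin{equation}\label{lY}
\ell_{n,m}Y[\eta]=\eta''_m(\alpha_{n+1}y_{n+1,m}-\alpha_n\by_{n,m})+(\eta_m-\eta_{m-1})(\alpha_{n+1}-\alpha_n).
\end{equation}
We have $Y[1]=F^{(1)}$. The flow $Y=Y[m+1]$ is, up to a factor, the master symmetry of the modified Volterra equation used in \cite{gy19}. It satisfies $\ell Y=\alpha_{n+1}-\alpha_n$.

\subsection{Dependence of a symmetry on the $n$-direction}\label{sN}

Because of (\ref{lZ},\ref{lY}) it is convenient to study \emph{quasi-symmetries}, i.e.\ local families $Q$ for which all $\ell_{n,m}Q$ are constants. Let $Q$ be one of them.

Fix $n$. In this section $\equiv$ denotes equality modulo the $dy_{i,j}$ with $i\le n$. For any $m$, the $dy_{l,m}$ with $l>n$ form a basis of the quotient space. Let $z^{a,i}_{n,m}$ be the coefficient of $t^{i-1}$ in $r^-_{n+1,m}$ at $\mu=(1-t)/a$, where $1\le i\le\#(S_a\cap(n,\infty))$. By Lemma \ref{L3}, the $dz^{a,i}_{n,m}$ form another basis, related to the first one by a triangular matrix. Write
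\[
dQ_{n,m}\equiv\sum_{a,i}A^{a,i}_{n,m}\,dz^{a,i}_{n,m}.
\]
The coefficients are local along column $n$. Let $\kappa_a(n)$ be the largest $i$ such that $A^{a,i}_{n,m}\ne0$ for some $m$, and $0$ if there is none. Locality of $Q$ gives
\begin{equation}\label{kb}
\kappa_a(n)\le\#\big(S_a\cap(n,n+R]\big).
\end{equation}
Put $\kappa'=\kappa_a(n-1)$ if $\alpha_n\ne a$, and $\kappa'=\max(\kappa_a(n-1)-1,0)$ if $\alpha_n=a$.

\begin{lemma}\label{L4}
If $\kappa=\kappa_a(n)>\kappa'$, then $\alpha_n=a$ and $\kappa=\kappa'+1$. Moreover, $A^{a,\kappa}_{n,m}=c\,h_{n,m}$, where $c$ is a constant independent of $m$ and
\[h_{n,m}=\frac{y\by}{(\by-r^-_{n+1,m})^2}\bigg|_{\mu=1/a}.\]
\end{lemma}

\begin{proof}
The function $v_{n+1,m}$ depends only on column $n$. So (\ref{Rm},\ref{cf}) give
\begin{gather*}
dr^-_{n+1,m+1}\equiv s_m(t)\,dr^-_{n+1,m},\qquad
s_m=\frac{\mu v_{n+1,m}}{(r^-_{n+1,m})^2}=\frac{(1-r^-_{n+1,m+1})^2}{\mu v_{n+1,m}},\\
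dr^-_{n,m}\equiv-\varepsilon_ny\by\,(r^-_{n+1,m}-\by)^{-2}\,dr^-_{n+1,m}.
\end{gather*}
Put $V_m=\by_{n,m+1}/y_{n,m}$. As $\ell_{n-1,m}Q$ is constant, $dQ_{n,m+1}-V_m\,dQ_{n,m}$ is congruent to a combination of $dQ_{n-1,m}$ and $dQ_{n-1,m+1}$. By the displayed formulae, this combination contains no $dz^{a,i}_{n,m}$ with $i>\kappa'$. Omitting the indices $a,n$, we conclude that
\begin{align}
s_m(0)A^\kappa_{m+1}&=V_mA^\kappa_m,\label{top}\\
s_m(0)A^{\kappa-1}_{m+1}+s_m'(0)A^\kappa_{m+1}&=V_mA_m^{\kappa-1}\qquad\text{if }\kappa-1>\kappa'.\label{sub}
\end{align}
By \eqref{top}, no $A^\kappa_m$ vanishes, and
\[
\frac{A^\kappa_{m+1}}{A^\kappa_m}=\frac{\alpha_n}{a}\,\frac{v_{n+1,m}}{v_{n,m}}\left(\frac{\by_{n,m+1}}{1-r^-_{n+1,m+1}}\right)^2_{t=0}.
\]
Here $\log(v_{n+1,m}/v_{n,m})=(T_m-1)\log(y/\by)$, so Lemma \ref{L1} applies to the logarithm of the last factor. In the sum over $m$, the coefficient of $x_i$ is $2/a-2/\alpha_n$. Hence $\alpha_n=a$.

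If \eqref{sub} holds, division by \eqref{top} shows that $s'_m(0)/s_m(0)=(1-T_m)(A_m^{\kappa-1}/A_m^\kappa)$. The linear part of the left hand side is $2x_{n+m+2}/a$, which contradicts Lemma \ref{L1}. Hence $\kappa=\kappa'+1$.

At $t=0$ we have $r^+_{n+1,m}=\by$ and $h=y\by/\Delta_{n+1,m}^2$. The first formula in \eqref{Del} shows that $h$ satisfies \eqref{top}. The ratio $A^\kappa_m/h_{n,m}$ is local and independent of $m$, so it is a constant.
\end{proof}

The differential of $X^{(a,\kappa)}$ contains only the $dz^{a,i}$ with this $a$ and with $i\le\kappa$. For $n\in S_a$ its coefficient $A^{a,\kappa}$ equals $h$. Similarly, the differential of $Z[c]$ contains only terms with $i=1$, and $A^{\alpha_n,1}=c_nh$. We use these flows to simplify $Q$.

Fix $a$ with $\kappa=\max_n\kappa_a(n)\ge1$. For $n\in S_a$, Lemma \ref{L4} gives $A^{a,\kappa}_{n,m}=c_nh_{n,m}$, where we put $c_n=0$ if $\kappa_a(n)<\kappa$. Outside $S_a$ we have $\kappa_a(n)\le\kappa_a(n-1)$. Together with \eqref{kb}, this implies:
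\begin{itemize}
\item[($*$)] if $\kappa_a(n)=\kappa$, then $S_a\cap(-\infty,n]$ has a largest element $l$, and $c_l\ne0$.
\end{itemize}

Suppose that $\kappa\ge2$. If $c_n\neq0$, then $\kappa_a(n-1)=\kappa$ by Lemma \ref{L4}, so $n^-$ exists and $c_{n^-}\ne0$. For any pair $n^-,n$ in $S_a$ we apply this implication to $Q-c_{n^-}X^{(a,\kappa)}$ and get $c_n=c_{n^-}$. This step involves only the equations in columns $n^-,\dots,n$. If $S_a$ is too short for $X^{(a,\kappa)}$ to be rational there, we first change $\alpha_l$ for remote $l$ to make $S_a$ unbounded on both sides. That affects neither these equations nor $c_{n^-},c_n$.

Thus $c_n$ is a nonzero constant $c$ on $S_a$. Every point of $S_a$ has a predecessor, and by \eqref{kb} it has a successor at a distance at most $R$. So $a$ is recurrent, and there are at most $R$ values $a$ with $\kappa\ge2$. By ($*$), subtracting $cX^{(a,\kappa)}$ lowers $\kappa$. It does not affect the other values of $a$.

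After finitely many steps all $\kappa_a(n)\le1$. The constants $c_n$ given by $A^{\alpha_n,1}_{n,m}=c_nh_{n,m}$ now form an admissible sequence. We subtract $Z[c]$, and by ($*$) all $\kappa_a(n)$ become zero. The remaining quasi-symmetry does not depend on the columns to the right of $n$. The left side then takes care of itself.

\begin{lemma}\label{L5}
Let $Q$ be a quasi-symmetry such that every $Q_{n,m}$ depends only on the columns $l\le n$. Then $Q_{n,m}$ depends only on column $n$.
\end{lemma}

\begin{proof}
Express $Q_{n,m}$ in the coordinates $v_{n,j}$ and $y_{l,m}$, $l\le n$. The columns $l<n$ do not depend on the coordinate $y=y_{n,m}$. The variable $y_{n,m+1}=1-v_{n,m}/(\alpha_ny)$ is a M\"obius function of $y$ with derivative $V_m$. Constancy of $\ell_{n-1,m}Q$ means that
\[Q_{n,m+1}=V_m(Q_{n,m}-Cy),\qquad \partial C/\partial y=0.\]
Under a M\"obius map, the third derivative of a vector field transforms as a quadratic differential. Therefore $A_m=\partial^3Q_{n,m}/\partial y_{n,m}^3$ satisfies $A_{m+1}=V_m^{-2}A_m$. If $A_m\neq0$, this contradicts Lemma \ref{L1} with $\nu=2$. So $Q_{n,m}$ is a polynomial in $y$.

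Suppose that some $Q_{n,m}$ depends on $y_{l,m}$ with $l<n$, and take $n-l$ maximal. The reflection $y_{n,m}\to\by_{-n,m}$, $\alpha_n\to\alpha_{-n}$ preserves the form of \eqref{E} and interchanges the two fractions \eqref{cf}. Lemma \ref{L4} for the reflected equation, with $a=\alpha_l$, shows that $\alpha_n=a$. Together with Lemma \ref{L3} it gives
\[
\pd{Q_{n,m}}{y_{l,m}}=\frac{C'\,y\by}{(y-r^+_{n,m})^2}\bigg|_{\mu=1/a},
\]
where $C'\ne0$ and $r^+_{n,m}$ depend only on $y_{l,m},\dots,y_{n-1,m}$. This is not a polynomial in $y$, a contradiction.
\end{proof}

\subsection{Dependence on the $m$-direction. The list of symmetries}\label{sM}

Now let $Q$ be a quasi-symmetry such that $Q_{n,m}$ depends only on the $y_{n,j}$ with $j\le m+k$, where $k\ge1$. In this section $\equiv$ denotes equality modulo the $dy_{i,j}$ with $j<l$. Put
\[
H_{n,m}=-\frac{\by_{n+1,m}}{y_{n,m}}=-\frac{\alpha_n\by_{n,m-1}}{\alpha_{n+1}y_{n+1,m-1}}.
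\]
Then $dy_{n+1,l}\equiv H_{n,l}\,dy_{n,l}$. The definition of $\ell$ can be written as
\begin{equation}\label{hor}
Q_{n+1,m}=H_{n,m}Q_{n,m}+\by_{n+1,m}\left(\frac{Q_{n,m-1}}{\by_{n,m-1}}+\frac{Q_{n+1,m-1}}{y_{n+1,m-1}}+\ell_{n,m-1}Q\right).
\end{equation}
Hence, if $l>m$ and no $Q_{n,m-1}$ depends on the rows $j\ge l$, we have
\begin{equation}\label{hor2}
dQ_{n+1,m}\equiv H_{n,m}\,dQ_{n,m}.
\end{equation}
Take $l=m+k$. The derivatives of $Q_{n,m}$ and $F^{(k)}_{n,m}$ with respect to $y_{n,m+k}$ satisfy the same first order homogeneous recurrence in $n$. By Lemma \ref{L1}, their ratio is a constant $\eta_m$.

Let $k\ge2$ and fix $m$. For $Q'=Q-\eta_{m-1}F^{(k)}$, relation \eqref{hor2} holds with $l=m+k-1$. We have $r^-_{n,l-1}=\mu z_n+\mu^2\hat z_n+\dots$, where $z_n=v_{n,l-1}$ and $\hat z_n=v_{n,l-1}v_{n,l}$. So we may write $dQ'_{n,m}\equiv A_n\,d\hat z_n+B_n\,dz_n$. By \eqref{Rn},
\[
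dr^-_{n+1,l-1}\equiv\hat s_n(\mu)\,dr^-_{n,l-1},\qquad
\hat s_n=-\frac{\varepsilon_ny_{n,l-1}\by_{n,l-1}}{(r^-_{n,l-1}-y_{n,l-1})^2}.
\]
If $\eta_m\ne\eta_{m-1}$, then $A_n\ne0$, and as in (\ref{top},\ref{sub}) we get
\[(1-T_n)(B_n/A_n)=\hat s_n'(0)/\hat s_n(0)=\alpha_n-2\alpha_ny_{n,l}.\]
The linear part is $-2x_{n+l}$, which contradicts Lemma \ref{L1}. So $\eta_m$ is independent of $m$, and subtracting a multiple of $F^{(k)}$ lowers $k$.

When $k=1$, put $\tilde Q=Q-Y[\eta]$. Then $\tilde Q_{n,m}$ depends only on the rows $j\le m$, and by \eqref{lY} the function $\ell_{n,m}\tilde Q$ depends only on row $m$. Write \eqref{hor} for $\tilde Q$. Both $H_{n,m}$ and the bracket depend only on the rows $j<m$, and $y_{n+1,m}=1+H_{n,m}y_{n,m}$. Therefore $A_n=\partial^2\tilde Q_{n,m}/\partial y_{n,m}^2$ satisfies $H_{n,m}A_{n+1}=A_n$. Lemma \ref{L1} with $\nu=1$ forces $A_n=0$, so $\tilde Q_{n,m}$ is affine in $y_{n,m}$.

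Suppose that some $\tilde Q_{n,m}$ depends on $y_{n,m-k}$, with maximal $k\ge1$. Differentiate $\ell_{n,m}\tilde Q$ modulo the rows $j>m-k$. As above, $\partial\tilde Q_{n,m}/\partial y_{n,m-k}$ is a constant multiple of $\partial F^{(k)}_{n,m}/\partial y_{n,m-k}$. By \eqref{Flead} it is quadratic in $y_{n,m}$, which is impossible.

So $\tilde Q_{n,m}$ is an affine function of $y_{n,m}$ alone, and
\begin{multline*}
\frac{\tilde Q_{n,m+1}(0)}{y_{n,m+1}}-\frac{\tilde Q_{n,m}(1)}{\by_{n,m}}-\frac{\tilde Q_{n+1,m}(0)}{y_{n+1,m}}+\frac{\tilde Q_{n+1,m+1}(1)}{\by_{n+1,m+1}}\\
+\eta''_m(\alpha_{n+1}y_{n+1,m}-\alpha_n\by_{n,m})=\mathrm{const}.
\end{multline*}
By \eqref{E}, the six terms are multiples of distinct nonconstant Laurent monomials in the independent variables $y_{n,m+1},\by_{n,m},y_{n+1,m}$. Hence $\tilde Q=0$ and $\eta''=0$, i.e.\ $Q$ is a combination of $F^{(1)}$ and $Y$.

We have shown that every quasi-symmetry is a combination of the flows $F^{(k)}$, $X^{(a,\kappa)}$, $Z[c]$ and $Y$. The coefficients are unique, as they were read off from the highest derivatives. Formulae (\ref{lZ},\ref{lY}) select the symmetries among these combinations.

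\begin{theorem}\label{thS}
The generalized symmetries of \eqref{ddc} are exactly the finite sums
\begin{equation}\label{all}
Q=\sum_{k\ge1}b_kF^{(k)}+\sum_{a\ \mathrm{recurrent}}\ \sum_{\kappa\ge2}b_{a,\kappa}X^{(a,\kappa)}+Z[c]+bY
\end{equation}
with constant coefficients, in which $c$ is admissible and, for some constant $b'$,
\begin{equation}\label{cond}
c_n-c_{n^-}=b\alpha_n+b'\quad\text{for all }n.
\end{equation}
The representation \eqref{all} is unique. In particular, every symmetry is rational.
\end{theorem}

For a recurrent $a$, the symmetry $X^{(a,1)}$ appears here as $Z[c]$ with $c$ the indicator of $S_a$.

\begin{coral}\label{comm}
The symmetries $F^{(k)}$ and $X^{(a,\kappa)}$, $k,\kappa\ge1$, commute pairwise.
\end{coral}

\begin{proof}
The involution $y_{n,m}\to\by_{n,-m}$ preserves \eqref{E}. It acts on the series in $\mu$ by $r^\pm_{n,m}\to1-r^\mp_{n,-m}$, so it changes the sign of every vector field $F^{(k)}$ and fixes $[F^{(k)},F^{(l)}]$. For $\alpha_n=2^n$, Theorem \ref{thS} says that this commutator is a combination of the $F^{(j)}$, hence it is zero. It equals $\alpha_n^{k+l}$ times a fixed polynomial, so it is zero for any $\alpha_n$. Finally, $F^{(k)}=O(x^{k+1})$, and
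\[
X^{(a,\kappa)}=(-1)^{\kappa-1}\sum_{k\ge1}\binom k{\kappa-1}a^{-k}F^{(k)}
\]
is a convergent sum of derivations of the ring of formal series in $x$.
\end{proof}

\subsection{Conservation laws}\label{sC}

A conservation law is a relation $(T_n-1)p_{n,m}=(T_m-1)q_{n,m}$. To admit logarithms, we only require that $dp$ and $dq$ be local closed forms, and we disregard additive constants. A law is trivial if $p=(T_m-1)f$, $q=(T_n-1)f$ with $f$ of the same kind. Two laws are equivalent if their difference is trivial.

We recall the construction of the characteristic, cf.\ \cite{gh13}, in the form needed here. In local expressions for $dp,dq$ replace the $dy_{i,j}$ by independent symbols $\xi_{i,j}$. This gives linear forms $\hat p,\hat q$. The forms $\ell_{i,j}\xi$ for the cells of a rectangle are a basis of the relations among the $dy$ in that rectangle. Hence
\begin{equation}\label{curl}
(T_n-1)\hat p_{n,m}-(T_m-1)\hat q_{n,m}=\sum_{i,j}\gamma^{i,j}_{n,m}\,\ell_{i,j}\xi,
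\end{equation}
with $(i,j)$ at a bounded distance from $(n,m)$. The \emph{characteristic} is the local family $G_{i+1,j}=\sum_{n,m}\gamma^{i,j}_{n,m}$. By telescoping, it does not depend on the choice of $\hat p,\hat q$, and it satisfies \eqref{adj}. It does not change if we add $(T_m-1)\theta$ to $dp$ and $(T_n-1)\theta$ to $dq$, where $\theta$ is any local 1-form.

\begin{lemma}\label{L6}
A conservation law with $G=0$ is trivial.
\end{lemma}

\begin{proof}
Each $\gamma^{i,j}$ is a finitely supported function on cells with zero sum. So it is the discrete curl of a finitely supported function on edges. Subtracting the corresponding multiples of $\ell_{i,j}\xi$ from $\hat p,\hat q$, we make the right hand side of \eqref{curl} zero. The coefficient of each $\xi_{i,j}$ in $(\hat p,\hat q)$ is now curl-free and finitely supported, so it is the gradient of a finitely supported function. All supports stay in squares of a fixed size. Thus $dp=(T_m-1)\theta$ and $dq=(T_n-1)\theta$ with a local $\theta$. The form $d\theta_{n,m}$ is then independent of $n,m$, and it vanishes by Lemma \ref{L1}.
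\end{proof}

The characteristic is easy to find when, for some local $\theta$,
\begin{equation}\label{nf}
dp+(T_m-1)\theta=-G_{n,m}\,d\log v_{n,m},\qquad dq+(T_n-1)\theta=K_{n,m}\,dy_{n,m}.
\end{equation}
In this case \eqref{curl} involves one cell only. Comparing the coefficients of $\xi_{n+1,m+1}$, we see that the characteristic is the function $G$ in \eqref{nf}.

Consider the series
\begin{equation}\label{pq}
p(\mu)=\log r^+,\qquad q(\mu)=\log\frac{r^+-y}{\by},\qquad\theta(\mu)=\frac{dr^+}\Delta .
\end{equation}
By (\ref{Rm},\ref{Rn}), both $T_np+q$ and $T_mq+p$ equal $\log(r^+-\mu\alpha_ny)$. By \eqref{Del},
\[
T_m\theta=g\left(\frac{dr^+}{r^+}-d\log v\right),\qquad T_n\theta=\frac{r^--y}{r^+-y}\,\theta\pmod{dy_{n,m}},
\]
so \eqref{nf} holds with $G=g$. The coefficients of $\mu^k$ in \eqref{pq} define conservation laws $\mathcal C^{(k)}$. For a recurrent $a$, the coefficients of $t^{\kappa-1}$ define conservation laws $\mathcal C^{(a,\kappa)}$. The operator $\mathcal N$ maps their characteristics to $F^{(k)}$ and $X^{(a,\kappa)}$.

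For numbers $\varphi_{n,m}$ put
\[p^\varphi=-\varphi_{n,m}\log v,\qquad q^\varphi=\varphi_{n,m-1}\log\by-\varphi_{n+1,m-1}\log y.\]
Up to constants,
\[
(T_n-1)p^\varphi-(T_m-1)q^\varphi=(\varphi_{n,m-1}-\varphi_{n+1,m})\log\by+(\varphi_{n,m}-\varphi_{n+1,m-1})\log y .
\]
The choices $\varphi=(\pm1)^{n+m}$ give two laws $\mathcal C_\pm$ of order zero with $G=\varphi$.

Now let $c$ be admissible with $\delta_n=b'$ for all $n$. By \eqref{jump},
\[(T_n-1)\langle p\rangle_n-(T_m-1)\langle q\rangle_n=b'\log\by .\]
Adding $p^\varphi,q^\varphi$ with $\varphi=b'(n+m)/2$, we obtain a conservation law $\mathcal C[c]$. It has the form \eqref{nf} with the 1-form $\langle\theta\rangle_n$, because $T_n\theta=-dy/\Delta_{n+1,m}$ at $\mu=1/\alpha_n$. Its characteristic is $G=\langle g\rangle_n+b'(n+m)/2$. Since $g_{n,m}+g_{n,m-1}=1/\Delta-1$, we get $\mathcal NG=Z[c]$.

\begin{theorem}\label{thC}
Every conservation law of \eqref{ddc} is equivalent to a unique sum of a law $\mathcal C[c]$ and a finite linear combination of $\mathcal C_\pm$, $\mathcal C^{(k)}$ and $\mathcal C^{(a,\kappa)}$. Here $c$ is admissible with constant $c_n-c_{n^-}$, the values $a$ are recurrent, $k\ge1$ and $\kappa\ge2$.
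\end{theorem}

\begin{proof}
Let $G$ be the characteristic. By Lemma \ref{L2}, $Q=\mathcal NG$ is a symmetry, so it has the form \eqref{all}. The function $Q/(y\by)$ is the $n$-difference of a local family, and the same is true for $F^{(k)}$, $X^{(a,\kappa)}$ and $Z[c]$. The linear part of $Y/(y\by)$ is $(m+1)x_{n+m+1}-(m-1)x_{n+m-1}$, and in the sum over $n$ each $x_i$ has coefficient 2. Lemma \ref{L1} gives $b=0$.

Subtracting the laws constructed above, we may now assume that $\mathcal NG=0$. Both sides of \eqref{adj} vanish, so $G_{n,m}$ depends only on the parity of $n+m$. By Lemma \ref{L1}, it is a linear combination of $1$ and $(-1)^{n+m}$. It remains to subtract multiples of $\mathcal C_\pm$ and apply Lemma \ref{L6}. Uniqueness follows from that in Theorem \ref{thS}.
\end{proof}

\section{The series of autonomous equations}\label{s3}

Let $\alpha_n=\beta^n$. The series $r^\pm$ depend on $n$ explicitly only through $\mu\beta^n$. Therefore the translation of the lattice in $n$ acts on $X$, $g$, $p$, $q$ by $\mu\to\beta\mu$, and the translation in $m$ fixes them. A symmetry is autonomous if it is invariant under both translations.

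If $\beta$ is not a root of unity, no value of $\alpha_n$ is repeated. Then $c=0$, and \eqref{cond} gives $b=0$. The translation in $n$ multiplies $F^{(k)}$ by $\beta^k\ne1$, and we arrive at the following result.

\begin{coral}
If $\beta$ is not a root of unity, the symmetries of \eqref{aut} are spanned by the $F^{(k)}$. No nonzero symmetry is autonomous, and there is none in the $n$-direction.
\end{coral}

From now on $\beta$ is a primitive $N$th root of unity, $N\ge1$. The sets $S_a$ are the residue classes modulo $N$, and $n^\pm=n\pm N$.

\subsection{Generalized symmetries}

Put
\[
X^{(\kappa)}=\sum_{a^N=1}X^{(a,\kappa)},\qquad \Xi_1=Z[n],\qquad \Xi_2=Z[n\beta^n]+NY .
\]

\begin{theorem}\label{thA}
The following statements hold for the $N$th equation of the series \eqref{aut}.
\begin{itemize}
\item[1.] The flows $F^{(k)}$, $X^{(a,\kappa)}$, $\Xi_1$, $\Xi_2$, where $k,\kappa\ge1$ and $a^N=1$, form a basis of all generalized symmetries.
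\item[2.] The autonomous symmetries form a commutative algebra with the basis $F^{(\kappa N)}$, $X^{(\kappa)}$, $\kappa\ge1$. These are symmetries of order $\kappa N$ in the $m$- and $n$-direction, respectively.
\item[3.] Every nonzero symmetry in the $n$-direction, and every nonzero autonomous symmetry in the $m$-direction, has one of the orders $N,2N,3N,\dots$
\end{itemize}
In particular, (H1) is true for every $N$.
\end{theorem}

\begin{proof}
The solutions of \eqref{cond} are $c_n=n(b\beta^n+b')/N$ plus an $N$-periodic sequence. This gives statement 1.

The translation in $m$ adds $NF^{(1)}$ to $\Xi_2$ and fixes the other basis elements. The translation by $N$ in $n$ adds $NX^{(1)}$ to $\Xi_1$ and fixes all $F^{(k)}$ and $X^{(a,\kappa)}$. So an autonomous symmetry contains neither $\Xi_2$ nor $\Xi_1$. The unit translation in $n$ multiplies $F^{(k)}$ by $\beta^k$ and permutes cyclically the $N$ flows $X^{(a,\kappa)}$ with a given $\kappa$. This gives the basis in statement 2, and it is commutative by Corollary \ref{comm}.

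The order of $F^{(k)}$ is $k$ by \eqref{Flead}. By \eqref{X} and Lemma \ref{L3}, $X^{(a,\kappa)}_{n,m}$ depends only on $y_{n-\kappa N,m},\dots,y_{n+\kappa N,m}$. It depends on both extreme variables if $\beta^n=a$, and on neither of them otherwise. So the highest terms of different flows cannot cancel. In the same way, $Z[c]$ has order $N$ for any $c\neq0$. A symmetry in the $n$-direction can contain neither $F^{(k)}$ nor $\Xi_2$, and an autonomous symmetry in the $m$-direction can contain no $X^{(\kappa)}$. Statement 3 follows.
\end{proof}

Let us write the symmetries of order $N$ in the original variables. Define the continuants $D^l_{i,j}$ by $D^l_{i,i-1}=0$, $D^l_{i,i}=1$ and
\[
D^l_{i,j+1}=(u_{j,m}+u_{j+1,m})D^l_{i,j}-(1-\beta^{j-l})(u_{j,m}^2-1)D^l_{i,j-1}.
\]
For $\mu=\beta^{-l}$ and $l<n\le l+N$, the fractions \eqref{cf} become
\[
2(y_{n,m}-r^+_{n,m})=\frac{D^l_{l,n}}{D^l_{l,n-1}},\qquad 2(r^-_{n,m}-\by_{n-1,m})=\frac{D^l_{n-1,l+N}}{D^l_{n,l+N}} .
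\]
Their sum is $u_{n-1,m}+u_{n,m}-2\Delta$. Expanding the tridiagonal determinant $D^l_{l,l+N}$ along a row, we get $-2\Delta=D^l_{l,l+N}/(D^l_{l,n-1}D^l_{n,l+N})$. So the flow $Z[c]$ reads
\begin{equation}\label{expl}
\partial_\tau u_{n,m}=(u_{n,m}^2-1)(T_n-1)\sum_{l=n-N}^{n-1}c_l\,\frac{D^l_{l,n-1}\,D^l_{n,l+N}}{D^l_{l,l+N}} .
\end{equation}
With $c_l=1$ this is the autonomous symmetry $X^{(1)}$ of order $N$. For $N=1,2,3$ it reproduces the symmetries of \cite{gy19}, whose coefficient $a_n$ is our $c_{n-N}$.

The flow $\Xi_2$ is \eqref{expl} with $c_l=l\beta^l$ and with the additional term
\[-\tfrac N4\beta^n(u_{n,m}^2-1)\big((m+1)u_{n,m+1}-(m-1)u_{n,m-1}\big).\]
For $N\ge2$ neither of its two parts is a symmetry by itself, so it cannot be found by treating the directions separately.

The flow $\Xi_1$ is a master symmetry for every $N$. Indeed, the translation in $n$ adds $X^{(1)}$ to it, so $[\Xi_1,X^{(\kappa)}]$ is autonomous by Corollary \ref{comm}. The derivative of this commutator with respect to $y_{n+(\kappa+1)N,m}$ has the form $(n+\kappa N)h_1-nh_2$ with nonzero autonomous $h_1,h_2$. It cannot vanish identically, so the order of the commutator is $(\kappa+1)N$.

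\subsection{Conservation laws}

Put $\mathcal D^{(\kappa)}=\sum_{a^N=1}\mathcal C^{(a,\kappa)}$. As in \cite{gy19}, a density depending on one row or column has order $k$ if its extreme variables are $k$ steps apart and its mixed derivative with respect to them is nonzero.

\begin{theorem}
Modulo trivial laws, the conservation laws of the $N$th equation \eqref{aut} have the basis $\mathcal C_\pm$, $\mathcal C^{(k)}$, $\mathcal C^{(a,\kappa)}$, $\mathcal C[n]$, where $k,\kappa\ge1$ and $a^N=1$. The autonomous laws have the basis $\mathcal C_+$, $\mathcal C^{(\kappa N)}$, $\mathcal D^{(\kappa)}$. The laws $\mathcal C^{(\kappa N)}$ and $\mathcal D^{(\kappa)}$ have order $\kappa N$ in the $m$- and $n$-direction, respectively. In particular, (H2) is true for every $N$.
\end{theorem}

\begin{proof}
The first statement is a particular case of Theorem \ref{thC}. An autonomous law has an autonomous characteristic, since the construction \eqref{curl} commutes with translations. The translation in $m$ excludes $\mathcal C_-$ and $\mathcal C[n]$. The translation in $n$ acts on $\mathcal C^{(k)}$ and $\mathcal C^{(a,\kappa)}$ as it does on the symmetries, which gives the second statement.

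The density $p$ of $\mathcal C^{(k)}$ depends on $y_{n,m-k},\dots,y_{n,m}$. The first of these variables enters only through the term $-v_{n,m-k}\cdots v_{n,m-1}$, so the order is $k$. The density $q$ of $\mathcal D^{(\kappa)}$ depends on $y_{n-\kappa N,m},\dots,y_{n,m}$, and only the term with $a=\beta^n$ contains the first variable. By Lemma \ref{L3}, the derivative with respect to it is $C/(r^+-y)$ at $\mu=\beta^{-n}$, where $C\ne0$ and $r^+$ do not depend on $y_{n,m}$. So the mixed derivative is nonzero.
\end{proof}

\subsection{Autonomous $L-A$ pairs}

Write $y_k=y_{n+k,m}$, $y'_k=y_{n+k,m+1}$, $L_k=L(\beta^k,y_k)$ and $L'_k=L(\beta^k,y_k')$. The compatibility condition of the autonomous $L-A$ pair of \cite{gy19} is the following identity in $\mu$:
\begin{equation}\label{LA}
L'_{N-1}\cdots L'_0\,M\big(y_0(1-y_0')\big)=M\big(y_N(1-y_N')\big)\,L_{N-1}\cdots L_0 .
\end{equation}

\begin{theorem}
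For $u\ne\pm1$, relation \eqref{LA} is equivalent to equation \eqref{aut} at the $N$ points $(n,m),\dots,(n+N-1,m)$. Thus (H3) is true for every $N$.
\end{theorem}

\begin{proof}
Put $w_k=\beta^{k-1}y'_{k-1}(1-y_{k-1})$. The $N$ equations are $w_k=\beta^ky_k(1-y'_k)$, $1\le k\le N$, and they imply \eqref{LA} by \eqref{LM}. Conversely, apply \eqref{LM} to \eqref{LA} and cancel $L_0$. We get the case $k=1$ of the polynomial identity
\[
L'_{N-1}\cdots L'_k\,M(w_k)=M\big(y_N(1-y_N')\big)\,L_{N-1}\cdots L_k .
\]
If $k<N$, set $\mu=\beta^{-k}$. Then $L_k$ annihilates the vector $(y_k,1)^T$, while $L'_{k+1},\dots,L'_{N-1}$ are invertible because $\beta$ is primitive. So $L'_kM(w_k)(y_k,1)^T=0$, which is the $k$th equation. Now \eqref{LM} allows us to cancel $L_k$ and pass to $k+1$. For $k=N$ the identity is the last equation.
\end{proof}

\section{Conclusions}

We have found all local generalized symmetries and conservation laws of the discrete dressing chain \eqref{ddc}. The assumptions are local analyticity, a bounded order and no explicit dependence on the time of the symmetry. Hierarchies in the $n$-direction correspond to the recurrent values of $\alpha_n$, and the remaining symmetries are governed by the linear condition \eqref{cond}.

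For the series \eqref{aut} this settles the conjectures of \cite{gy19} for all $N$ and shows that the autonomous hierarchies are complete. Formula \eqref{expl} gives, for each $N$, an autonomous differential-difference equation of order $N$ with a commuting hierarchy and a master symmetry. The lists also contain the mixed symmetry $\Xi_2$ and the conservation law $\mathcal C[n]$, linear in $n$ and $m$, which do not appear in \cite{gy19}.

Garifullin and Yamilov observed that their hypothesis would limit the symmetry method of classification. This limitation is now proved: a test based on autonomous symmetries of bounded order, even in only one direction, misses infinitely many integrable autonomous equations on the square lattice.

\begin{thebibliography}{99}
\bibitem{a24} V.E. Adler, Negative flows and non-autonomous reductions of the Volterra lattice, Open Commun. Nonlinear Math. Phys., Special Issue 1 (2024); arXiv:2307.08127.
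\bibitem{ggh11} R.N. Garifullin, E.V. Gudkova and I.T. Habibullin, Method for searching higher symmetries for quad-graph equations, J. Phys. A 44 (2011) 325202.
\bibitem{ghy15} R.N. Garifullin, I.T. Habibullin and R.I. Yamilov, Peculiar symmetry structure of some known discrete nonautonomous equations, J. Phys. A 48 (2015) 235201; arXiv:1501.05435.
\bibitem{gy19} R.N. Garifullin and R.I. Yamilov, An unusual series of autonomous discrete integrable equations on a square lattice, Theor. Math. Phys. 200 (2019) 966--984; arXiv:1808.05042.
\bibitem{gy20} R.N. Garifullin and R.I. Yamilov, Modified series of integrable discrete equations on a quadratic lattice with a nonstandard symmetry structure, Theor. Math. Phys. 205 (2020) 1264--1278; arXiv:2003.02025.
\bibitem{gd75} I.M. Gelfand and L.A. Dikii, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, Russian Math. Surveys 30:5 (1975) 77--113.
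\bibitem{gh13} T.J. Grant and P.E. Hydon, Characteristics of conservation laws for difference equations, Found. Comput. Math. 13 (2013) 667--692; arXiv:1212.4083.
\bibitem{hy13} I.T. Habibullin and M.V. Yangubaeva, Formal diagonalization of a discrete Lax operator and conservation laws and symmetries of dynamical systems, Theor. Math. Phys. 177 (2013) 1655--1679.
\bibitem{ht95} R. Hirota and S. Tsujimoto, Conserved quantities of a class of nonlinear difference-difference equations, J. Phys. Soc. Japan 64 (1995) 3125--3127.
\bibitem{ly09} D. Levi and R.I. Yamilov, The generalized symmetry method for discrete equations, J. Phys. A 42 (2009) 454012; arXiv:0902.4421.
\bibitem{mwx11} A.V. Mikhailov, J.P. Wang and P. Xenitidis, Cosymmetries and Nijenhuis recursion operators for difference equations, Nonlinearity 24 (2011) 2079--2097; arXiv:1009.2403.
\bibitem{nc95} F.W. Nijhoff and H.W. Capel, The discrete Korteweg--de Vries equation, Acta Appl. Math. 39 (1995) 133--158.
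\bibitem{r10} A.G. Rasin, Infinitely many symmetries and conservation laws for quad-graph equations via the Gardner method, J. Phys. A 43 (2010) 235201; arXiv:1001.0724.
\end{thebibliography}

\end{document}
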